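# Ferromagnetism induced by an off-site repulsion alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hubbard model on the railway trestle ($t$-$t'$ chain) with a nearest-neighbor repulsion $V$ is treated rigorously in the thermodynamic limit, at low but finite density. For $0<t'<t/4$ we determine the low-density boundary of saturated ferromagnetism exactly, for all repulsive and weakly attractive on-site interactions $U$. The boundary is a parabola in $V$, and for every such $t'$ it falls below $U=0$ in a window of $V$. In this window the electrons are fully polarized without any on-site repulsion, and they stay polarized under a weak on-site attraction.

PACS numbers: 71.10.Fd, 75.10.Lp

Whether a spin-independent interaction can align itinerant electrons is one of the oldest questions asked of the Hubbard model. The classic rigorous answers are Nagaoka's theorem [1] and the flat-band theorems of Lieb, Mielke and Tasaki [2], which Tasaki extended to nearly flat bands [3]. Tanaka and Tasaki [4] later reached a metallic regime in multi-band models in which $U$ and a band gap tend to infinity. All these results rest on the on-site repulsion.

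In one dimension, nearest-neighbor hopping alone cannot give ferromagnetism [5], but a second-neighbor transfer $t'$ can. Müller-Hartmann [6] proposed a low-density route in this $t$-$t'$ chain. Pieri *et al.* and Daul and Noack [7] studied its dilute limit and its phase diagram, and found full polarization above a positive critical $U$.

Less is known about the off-site repulsion $V$. Kollar, Strack and Vollhardt [8] gave sufficient conditions for ferromagnetism with one hole, and Katsura and Miyao [9] have shown its stability under coupling to phonons and photons. Tasaki [10] solved a model in the limit $U,V\to\infty$. Ueda, Tanaka and Idogaki [11] found a ferromagnetic exchange on triangles when $U$ and $V$ are both large. For the trestle, Arita, Shimoi, Kuroki and Aoki [12] discovered by density matrix renormalization group (DMRG) calculations that $V$ lowers the critical $U$ at small $t'$. At $t'=0.16t$ and filling $0.4$, it drops from $7t$ to $5t$ for $V=4t$.

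Here we ask how far this reduction can go. We prove that at low density it goes through zero, so that $V$ by itself makes the trestle a saturated ferromagnet. We also obtain the phase boundary in closed form.

We set $t=1$, take $0<t'<1/4$, and consider

$$
H=\sum_{x,s,\sigma}h_s\,c^\dagger_{x\sigma}c_{x+s,\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow}+V\sum_x n_xn_{x+1},
$$

with $h_{\pm1}=-1$ and $h_{\pm2}=t'$. The constant $h_0=2-2t'$ puts the band bottom at zero. Define

$$
D=1-4t',\qquad \lambda=\frac{1-\sqrt D}{1+\sqrt D},
$$

so that $t'=\lambda/(1+\lambda)^2$. The band satisfies

$$
\varepsilon(k)=(2-2\cos k)(1-2t'-2t'\cos k)\ge D(2-2\cos k).\tag{1}
$$

We write $v(0)=U$, $v(\pm1)=V$ and $v=0$ otherwise. Throughout we assume

$$
V\ge0,\qquad U\ge-\min(V/2,\,D/100),\qquad (U,V)\ne(0,0).\tag{2}
$$

The mechanism is already visible for two electrons. At total momentum $K$, the relative wave function is acted on by

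$$
(\mathcal L_K\psi)(r)=2\sum_s h_s\cos(Ks/2)\,\psi(r+s)+v(r)\psi(r).
$$

Singlets are even in $r$ and triplets are odd. The equation $\mathcal L_0\psi=0$ at $r\ge2$ makes $\psi$ a combination of $r$, $1$, $\lambda^{r}$ and $\lambda^{-r}$ for $r\ge0$. We discard the last and write

$$
\psi(r)=r-a+\beta\lambda^r\qquad(r\ge0),
$$

where $a$ is the scattering length. For the even solution $\psi_e$, the equations at $r=0,1$ are

$$
4\sqrt D\,\beta+U(\beta-a)=4(1-2t'),\qquad 2\sqrt D\,\beta-V(1-a+\lambda\beta)=4t'.\tag{3}
$$

For the odd solution $\psi_o$ they are $\beta=a$ and $2Da=V(1-a+\lambda a)$. Hence

$$
a_o=\frac{V}{2D+(1-\lambda)V},\qquad
a_e=\frac{(4t'+V)U-8D^{3/2}+4[\sqrt D+\lambda(1-2t')]V}{Z},
$$

where $Z=2\sqrt D(U+2V)+(1-\lambda)UV$ is positive by (2). Neither linear system is singular. Thus, in each parity, the zero-energy solution without a $\lambda^{-r}$ term is unique up to a factor. Subtraction gives

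$$
a_e-a_o=\frac{8t'D\,(U-U_c)}{Z\,[2D+(1-\lambda)V]},\tag{4}
$$

$$
\boxed{\,U_c=\frac{2(1-4t')^{3/2}}{t'}-2V+\frac{\lambda^2}{2t'}\,V^2 .\,}\tag{5}
$$

For $U>U_c$ a singlet pair excludes more length than a triplet pair, and so should cost more energy.

The role of $V$ can be understood as an interference. A singlet lowers its energy by visiting $r=0$, which it enters with amplitude proportional to $\psi(1)-t'\psi(2)$. The repulsion suppresses $\psi(1)$. At $V=2\sqrt D/\lambda$, Eqs. (3) give $\psi_e(0)=0$ for every $U$, so superexchange is switched off. What remains is the $t'$ hop from $r=1$ to $r=-1$, which favors the triplet.

The question is whether this survives at a finite density. By a *ground state at filling $n$* we mean a translation-invariant state $\omega$ of the infinite chain with $\omega(n_x)=n$ and minimal energy per site. This includes all limits of translation-averaged ground states of finite chains with $N/L\to n$. Let

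$$
b_{xy}=c_{x\uparrow}c_{y\downarrow}-c_{x\downarrow}c_{y\uparrow},\qquad
\kappa(\omega)=\sup_{r\ge0}\frac{\omega(b^\dagger_{0r}b_{0r})}{(1+r)^2}.
$$

We call $\omega$ *fully polarized* if $\kappa(\omega)=0$. This means that there is no double occupancy and that $\omega(\mathbf S_x\cdot\mathbf S_y)=\omega(n_xn_y)/4$ for all $x\neq y$.

**Theorem.** *Let $0<t'<1/4$, assume (2), and let $U\ne U_c$. There is $n_0>0$ such that, at every filling $0<n<n_0$:*

*(i) if $U>U_c$, every ground state is fully polarized;*

*(ii) if $U<U_c$, no ground state is fully polarized.*

That the difference of even- and odd-wave scattering lengths acts as an exchange coupling is known for continuum gases [13]. Agerskov, Reuvers and Solovej [14] proved the corresponding energy expansion. There a spin-independent repulsion always gives $a_e\le a_o$. Moreover, such an expansion cannot exclude a small density of overturned spins. For this reason we shall make every error proportional to $\kappa$ itself. With $\mu$ the chemical potential, singlets will cost $\kappa\mu^{3/2}$, while the errors will be of order $\kappa\mu^{8/5}$.

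We begin with some preparations. Positive constants $c,C$ are independent of $\mu$ and of the state, but may depend on parameters fixed before $\mu$ is taken small.

The minimal energy per site $e(n)$ is convex. Placing electrons in separate wave packets of width about $1/n$ gives $e(n)\le Cn^3$. We also have $e(n)>0$ for $n>0$. For $U\geq0$ this follows from (1). For $U<0$ we use in addition (2) and

$$
n_{x\uparrow}n_{x\downarrow}\le2n_{x+1,\uparrow}n_{x\downarrow}+2(c_{x\uparrow}-c_{x+1,\uparrow})^\dagger(c_{x\uparrow}-c_{x+1,\uparrow}).
$$

A ground state at small filling therefore minimizes $g(\omega)$, the expectation of $H-\mu N$ per site, for some $\mu$ with

$$
0<e(n)/n\le\mu\le e(2n)/n\le Cn^2 .
$$

It suffices to study minimizers of $g$ at small $\mu>0$. We average them over gauge and spin rotations, which does not change $\kappa$.

Let $-p$ be the minimum of $g$ for spinless fermions with the same $t'$ and $V$. The same wave packets give

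$$
c\mu^{3/2}\le p\le\mu.\tag{6}
$$

For a spinless state we define $\kappa$ with $b_{xy}=c_xc_y$.

Let $\omega$ be a minimizer, with or without spin, and let $A$ be a local operator of definite fermion parity. Apply, at widely spaced places, either the operation with Kraus operators $\sqrt\eta A$ and $(1-\eta A^\dagger A)^{1/2}$, or the unitary $e^{\pm i\eta A^\dagger A}$. After averaging over translations, neither can lower $g$. To first order in $\eta$ this gives $\omega(A^\dagger[H-\mu N,A])\ge0$.

By a standard result [15], this condition means that $\omega$ is represented by a vector $\Psi$ on a Hilbert space carrying an operator $\Omega\ge0$ with $\Omega A\Psi=[H-\mu N,A]\Psi$. Translation is a unitary $e^{iK}$, $|K|\le\pi$, commuting with $\Omega$.

If $\phi(x_1,\dots,x_k)$ is obtained from $\Psi$ by annihilating $k$ electrons at $x_1,\dots,x_k$, evaluation of the commutator gives

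$$
\Big(\Omega+H_k+\sum_iY_{x_i}-k\mu\Big)\phi=0,\qquad Y_x=\sum_yv(x-y)n_y.\tag{7}
$$

Here $H_k$ is the $k$-particle Hamiltonian acting on the arguments of $\phi$.

We first show that a singlet seldom has a third electron nearby. Let $d(x_1,x_2,x_3)=\max|x_i-x_j|$.

**Lemma 1.** *For every $\gamma>0$ and small $\mu$, a minimizer, with or without spin, satisfies*

$$
\sum_{x,z,\sigma}e^{-\gamma d(x,0,z)}\,\|c_{z\sigma}b_{x0}\Psi\|^2\le C\kappa\mu^{8/5}.
$$

*Proof.* Put $\phi(x)=c_{x_3\sigma}b_{x_1x_2}\Psi$, so that $\|\phi(x)\|^2\le\kappa(1+d)^2$. We work with vector-valued functions $u$ on $\mathbb Z^3$ that, like $\phi$, are multiplied by $e^{iK}$ under a common translation. Their norms are summed over configurations modulo such translations.

Let $\nabla_i$ be the forward difference in $x_i$, and $\|\nabla u\|^2=\sum_i\|\nabla_iu\|^2$. Let $\|u\|_\partial^2$ be the part of $\|u\|^2$ where two coordinates differ by at most 5. Let $\mathcal E(u)$ be the quadratic form of $H_3+\sum_iY_{x_i}$.

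*Step 1.* We claim that

$$
\mathcal E(u)\ge0.93D\|\nabla u\|^2+c\|u\|_\partial^2.\tag{8}
$$

By (1), the kinetic part is at least $D\|\nabla u\|^2$. Set $m_i(y)=n_y+\frac12\sum_{j\ne i}\delta_{y,x_j}$, which lies between 0 and 3. The potential is

$$
\sum_i\,[\,Um_i(x_i)+Vm_i(x_i-1)+Vm_i(x_i+1)\,].
$$

Shifting $x_i$ by one site gives

$$
\langle u,m_i(x_i)u\rangle\le2\langle u,m_i(x_i-1)u\rangle+6\|\nabla_iu\|^2 .
$$

So a negative $U$ allowed by (2) uses up at most one of the two $V$ terms and $0.06D\|\nabla u\|^2$.

In all cases a positive potential remains on pairs at distance 1, or at distance 0 if $V=0$. Every configuration counted in $\|u\|_\partial$ is a bounded number of steps from such a pair. This potential and a further $0.01D\|\nabla u\|^2$ therefore bound $c\|u\|_\partial^2$, proving (8).

*Step 2.* Let $\rho=d+d_0$. For any $\eta>0$ and sufficiently large $d_0$, we claim the Hardy inequality

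$$
(3\pi^2/2-\eta)\,\|u/\rho\|^2\le\|\nabla u\|^2+\eta\|u\|_\partial^2.\tag{9}
$$

In the sector $x_1<x_2<x_3$, take the configurations with both gaps at least 3, and group them into segments along $\mathbf e=(-1,2,-1)$. On a segment $d$ is constant. There are at most $d/3$ points on it, and its ends are counted in $\|u\|_\partial$.

Split each step $\mathbf e$ into four unit steps within the sector. The triangle and Schwarz inequalities bound the sum of $\|u(x+\mathbf e)-u(x)\|^2$ over all segments by $1+4+1=6$ times this sector's share of $\|\nabla u\|^2$.

Now continue $\|u(x)\|$ linearly to zero in $k$ steps beyond both ends of each segment. This adds at most $(2/k)\|u\|_\partial^2$. The lowest Dirichlet eigenvalue of the extended segment is at least $2-2\cos[\pi/(d/3+2k)]$, which exceeds $(9\pi^2-\eta)/\rho^2$ for large $d_0$.

The other five sectors are treated alike. The configurations left out contribute at most $\|u\|_\partial^2/d_0^2$ to $\|u/\rho\|^2$. Taking first $k$ and then $d_0$ large proves (9).

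*Step 3.* We use a weighted estimate of Agmon type [16]. Put $\alpha=13/5$ and $M=c_0\mu^{-1/2}\ge d_0$. Let $G=\rho^{-\alpha}$ for $d\le M$, and let $G$ decrease linearly to zero at $d=2M$. Set $u=G\phi$. Taking the scalar product of (7) with $G^2\phi$ and dropping $\Omega\ge0$, we get

$$
\mathcal E(u)\le3\mu\|u\|^2-\frac12\sum_{x,i,s}h_s\,[G(x')-G(x)]^2\,\mathrm{Re}\langle\phi(x),\phi(x')\rangle,
$$

where $x'$ is $x$ with $x_i$ increased by $s$. The first term is at most $27c_0^2\|u/\rho\|^2$.

There are $O(M^2)$ nonzero terms with $d(x)>M-2$. Each is at most $CM^{-2\alpha-2}\kappa M^2$. In the other terms,

$$
[G(x')-G(x)]^2=\alpha^2\rho^{-2}[d(x')-d(x)]^2\,G(x)G(x')\,[1+O(1/d_0)].
$$

Replacing $u(x')$ by $u(x)$ in them costs at most $Cd_0^{-1}\|u/\rho\|\,\|\nabla u\|$. Outside the configurations counted in $\|u\|_\partial$, only the two outer particles change $d$, and each contributes $-\frac12\sum_sh_ss^2=D$. Thus

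$$
\mathcal E(u)\le(2\alpha^2D+27c_0^2)\|u/\rho\|^2+\frac C{d_0}\big(\|u/\rho\|^2+\|\nabla u\|^2+\|u\|_\partial^2\big)+C\kappa M^{2-2\alpha}.
$$

Now $2\alpha^2=13.52$, whereas $0.93\times3\pi^2/2>13.76$. Choose $\eta$ and $c_0$ small, and then $d_0$ large. By (8) and (9),

$$
\|u/\rho\|^2\le C\kappa M^{-16/5}\le C\kappa\mu^{8/5}.
$$

This controls the part $d\le M$ of the sum in the lemma. The rest is $\kappa$ times a quantity exponentially small in $M$. ∎

Next we determine what a singlet looks like locally. We write the creation operators in the order of the sites, as in Ref. [17]. The Fock space then becomes a tensor product of four-state sites, on which number-conserving local operators remain local.

Without double occupancy, an $N$-electron state is a function of $x_1<\dots<x_N$ with values in $(\mathbb C^2)^{\otimes N}$. On this subspace let $\tilde H$ be the spinless Hamiltonian acting on the positions only. It is local: it differs from the projected $H$ only in that a $t'$ hop over another electron does not exchange the two spins. We extend its local terms by zero on double occupancies, and write $\tilde g$ for the expectation of $\tilde H-\mu N$ per site.

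For an interval $W$, let $P_W$ project onto the states whose $N_W$ electrons in $W$ have total spin $N_W/2$, and put $Q_W=1-P_W$. The local terms of $H$ and $\tilde H$ inside $W$ agree on the range of $P_W$. For an even function $\psi$, define the singlet

$$
|\psi\rangle_W=\sum_{x,y\in W}\psi(x-y)\,c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}|0\rangle .
$$

We treat two cases together.

- **Case I.** The state $\omega$ is a minimizer of $g$, and $\psi=\psi_e$.
- **Case II.** The state $\omega$ is a gauge-invariant spinless minimizer in which each electron is given an independent, maximally mixed spin, and $\psi(r)=\psi_o(|r|)$.

In Case II, $\tilde g(\omega)=-p$. Also $\kappa(\omega)$ is half the value for the spinless state, and it is positive because $p>0$ forces a positive density. In both cases the density matrix $\varrho_W$ of $\omega$ on $W$ commutes with $N_W$ and $Q_W$.

**Lemma 2.** *Fix $W$ and $\delta>0$. For small $\mu$ there is a number $w\ge0$ such that, in trace norm,*

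$$
\big\|\,Q_W\varrho_WQ_W-w\,|\psi\rangle_W\langle\psi|_W\,\big\|_1\le\delta w+C\kappa\mu^{8/5}.
$$

*In particular, $\omega(Q_W)\le C(w+\kappa\mu^{8/5})$.*

*Proof.* Let $\phi(x,y)=b_{xy}\Psi$, using the spinless minimizer in Case II. Translation invariance gives $\phi(x,y)=e^{iK(x+y)/2}f(x-y)$. The function $f$ is bounded, and is even in Case I and odd in Case II. Equation (7) becomes

$$
(\mathcal L_K+\Omega-2\mu)f=-J,\qquad J(r)=e^{-iKr/2}(Y_r+Y_0)\phi(r,0).
$$

Write $\|f\|_\gamma^2=\sum_re^{-2\gamma|r|}\|f(r)\|^2$. The source $J$ requires a third electron next to the pair, so Lemma 1 gives $\|J\|_\gamma^2\le C\kappa\mu^{8/5}$ for every $\gamma>0$.

Fix a small $\theta$. Split $f=f_>+f_<$ with the spectral projections for $K^2+\Omega>\theta^2$ and $K^2+\Omega\le\theta^2$.

The shift argument of Step 1, applied to two particles, gives $\mathcal L_K\ge0.94D\,[4-4\cos(K/2)]$. On the first subspace, therefore, $\mathcal L_K+\Omega-2\mu\ge c\theta^2$ for small $\mu$. Conjugation with $e^{-\gamma|r|}$ changes this operator by $O(\gamma)$ in norm [16]. For small $\gamma$ we obtain $\|f_>\|_\gamma\le C_\theta\|J\|_\gamma$.

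For $f_<$ we fix a different $\gamma$, independent of $\theta$, with $\lambda<e^{-\gamma}<1$. On functions of a given parity, $\mathcal L_0$ is a finite-rank perturbation of a half-line Toeplitz operator. In the weighted norm its symbol is $2\varepsilon(k\pm i\gamma)$. This does not vanish, since the zeros of $\varepsilon$ are at $e^{ik}=1,\lambda,1/\lambda$.

A Toeplitz operator with a continuous nonvanishing symbol is Fredholm [18], so $\mathcal L_0$ has closed range. We found above that its kernel is spanned by $\psi_e$ or $\psi_o$. Hence there is a vector $\Phi$ in the second spectral subspace with

$$
\|f_<-\psi_{e/o}\Phi\|_\gamma\le C\|\mathcal L_0f_<\|_\gamma\le C\|J\|_\gamma+C(\theta^2+\mu)\|f_<\|_\gamma .
$$

For small $\theta$ and $\mu\le\theta^2$, the last term can be absorbed at the cost of $C\theta^2\|\Phi\|$. Also $\|K\Phi\|\le\theta\|\Phi\|$. Thus, for $x,y\in W$,

$$
\|\phi(x,y)-\psi_{e/o}(x-y)\Phi\|\le C_W\theta\|\Phi\|+C_{W,\theta}(\kappa\mu^{8/5})^{1/2}.\tag{10}
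$$

Let $E_W$ project onto the states with $W$ empty. The matrix elements of $\varrho_W$ between two-electron singlets are fixed multiples of $\langle\phi(x',y'),E_W\phi(x,y)\rangle$. By Lemma 1,

$$
\|(1-E_W)\phi(x,y)\|^2\le\sum_{z\in W,\sigma}\|c_{z\sigma}\phi(x,y)\|^2\le C\kappa\mu^{8/5}.
$$

With $\theta$ small, (10) now gives the assertion in the sector $N_W=2$, with $w$ a fixed multiple of $\|\Phi\|^2$.

It remains to consider $N_W\ge3$. There $Q_W$ is bounded by a multiple of $\sum(c_{z\sigma}b_{xy})^\dagger c_{z\sigma}b_{xy}$, summed over $W$, because the two operators have the same kernel. So Lemma 1 bounds this sector in Case I. In Case II it bounds the whole probability of $N_W\ge3$. ∎

The next lemma shows that the pressure $p$ forces singlets into contact, unless energy is paid. It uses two devices that also appear in Ref. [14]: treating alternate pairs of neighbors separately, and cutting out space between neighbors. Let $q(\omega)=\sum_{r=1}^3\omega(b^\dagger_{0r}b_{0r})$.

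**Lemma 3.** *Every translation- and gauge-invariant state without double occupancy satisfies $\tilde g(\omega)\ge-p$ and*

$$
c\,p\,\kappa(\omega)\le\tilde g(\omega)+p+Cq(\omega).
$$

*Proof.* On an open chain of $L$ sites, $\tilde H-\mu N\ge-p(L+1)$. Otherwise copies of its ground state, separated by single empty sites, would give a spinless state with $g<-p$. This proves the first claim.

Restrict $\omega$ to $L$ sites and fix $N$. Let $\Pi_j$ be the singlet projector on the $j$th and $(j+1)$th spins, and let $r_j=x_{j+1}-x_j$. The $\Pi_j$ with even $j$ commute with one another and with $\tilde H$. We may therefore fix the set $A$ of even $j$ with $\Pi_j=1$, and consider a normalized spinless wave function $u$.

For $B\subset A$, let $u_B$ be the restriction of $u$ to the configurations with $\{j\in A:r_j=1\}=B$. Delete one empty site from each gap $j\in A\setminus B$. This turns $u_B$ into a function $u'_B$ of equal norm on $L-|A|+|B|$ sites. Hence

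$$
\sum_B\langle u'_B,(\tilde H-\mu N)u'_B\rangle\ge-p(L+1)+p|A|-p\sum_{j\in A}\mathrm{Prob}_u(r_j=1).
$$

Compare the left side with $\langle u,(\tilde H-\mu N)u\rangle$. Hops between different sets $B$ have been lost. Where a gap has shrunk from 2 to 1, a $V$ term and hops over the neighbor have appeared. All other matrix elements are unchanged.

Each changed element involves a gap $j\in A$ with $r_j\le3$ in both of its configurations. For given $j$ and a given configuration, there are boundedly many such elements. The two energies thus differ by at most $C\sum_{j\in A}\mathrm{Prob}_u(r_j\le3)$.

Averaging this result with the one for odd $j$ gives

$$
\frac p2\Big\langle\sum_j\Pi_j\Big\rangle\le L\,[\tilde g(\omega)+p+Cq(\omega)]+O(1).
$$

Finally, the transposition of spins $i<k$ is a product of adjacent transpositions, each used at most twice. By the triangle and Schwarz inequalities, their singlet projector is at most $4(k-i)\sum_{j=i}^{k-1}\Pi_j$. It follows that

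$$
\sum_xb^\dagger_{x,x+r}b_{x,x+r}\le8r^2\sum_j\Pi_j .
$$

Dividing by $L$ and letting $L\to\infty$ completes the proof. ∎

We now turn the difference of scattering lengths into an energy gain. In Case I we pass from $H$ to $\tilde H$, and in Case II from $\tilde H$ to $H$. A sharp marks the target. Thus in Case I,

$$
H^\sharp=\tilde H,\qquad \psi^\sharp(r)=\psi_o(|r|),\qquad a=a_e,\qquad a^\sharp=a_o,
$$

and in Case II the roles are reversed. Let $\mathcal L^\sharp$ be the target's two-body operator on singlets at $K=0$, so that $\mathcal L^\sharp\psi^\sharp=0$. For $\tilde H$, this is $\mathcal L_0$ applied to the odd extension from $r\geq1$.

**Lemma 4.** *Suppose $a>a^\sharp$. One can fix $W$ and $\delta$ in Lemma 2 so that, for small $\mu$, there is a translation- and gauge-invariant state $\omega'$ with*

$$
\tilde g(\omega')\le g(\omega)-cw+C\kappa\mu^{8/5}\qquad\text{(Case I)},
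$$

$$
g(\omega')\le\tilde g(\omega)-cw+C\kappa\mu^{8/5}\qquad\text{(Case II)},
$$

*where $\kappa=\kappa(\omega)$. In Case I, $\omega'$ has no double occupancy, and*

$$
\kappa(\omega)\le2\kappa(\omega')+C\omega(Q_W),\qquad q(\omega')\le C\omega(Q_W).\tag{11}
$$

*Proof.* Let $\chi$ rise smoothly from 0 to 1 on $[1,2]$. Put

$$
\xi(r)=\chi(|r|/R)\,[\psi(r)-\psi^\sharp(r)],\qquad \psi'=\psi^\sharp+\xi .
$$

Then $\psi'=\psi$ for $|r|\ge2R$, and $\mathcal L^\sharp\psi'=2h\xi$, where $h$ denotes convolution with $h_s$. Summation by parts, using the factorization in (1), gives

$$
\sum_{r>0}(r-a^\sharp)(h\xi)(r)=D\,\xi(\infty)=D(a^\sharp-a).
$$

Also $\sum_r\xi\,h\xi=O(1/R)$. For large $R$, therefore,

$$
\Delta\equiv\sum_r\psi'(r)\,(\mathcal L^\sharp\psi')(r)=-4D(a-a^\sharp)+O(1/R)<0 .
$$

Next lower $\psi'(\pm R')$ by $C'/R'$, where $R'\gg R$. This changes $\Delta$ by $O(R'^{-2})$, and changes $\sum_r(\psi'^2-\psi^2)$ by $-4C'+o(1)$. We can thus make both quantities negative.

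Divide the chain into blocks $I$ of length $\ell\gg R'$. For large $\ell$, the norm of $|\psi'\rangle_I$ is smaller than that of $|\psi\rangle_I$. Hence

$$
F_I=P_I+\frac{|\psi'\rangle_I\langle\psi|_I}{\langle\psi|\psi\rangle_I}
$$

is a contraction. Complete it to a trace-preserving operation by the Kraus operators $|0\rangle\langle\zeta|(1-F_I^\dagger F_I)^{1/2}$, where $\zeta$ runs over the occupation basis of $I$. This operation leaves a polarized block untouched and reshapes the singlet $\psi$ into $\psi'$. In every other outcome it empties the block.

Let $\omega'$ result from applying this operation to every block and averaging over translations. In Case I we have $\psi'(0)=0$, so $\omega'$ has no double occupancy.

Let $W$ consist of $I$ and the next block. Assign to $I$ the terms of the Hamiltonians, including $-\mu N$, whose leftmost site lies in $I$. The target energy of $I$ after the operation, minus its original energy before, is $\mathrm{tr}(\varrho_WX)$ for a bounded operator $X$ on $W$.

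The operator $X$ has zero expectation on the range of $P_W$. There the operation does nothing and the two Hamiltonians agree. Lemma 2 then gives

$$
\mathrm{tr}(\varrho_WX)\le w\,\langle\psi|X|\psi\rangle_W+\|X\|\,(\delta w+C\kappa\mu^{8/5}).
$$

The operation sends $|\psi\rangle_W$ to a mixture of the vacuum, which has zero energy, and one two-electron state. The wave function of that state is $\psi'$ when both electrons are in the same block, and $\psi$ otherwise.

The old and new energies differ only through terms in which the electrons are within $R'+2$ sites of each other. Away from the ends of $I$ these terms are translation invariant. They sum to $\Delta$ per site, because $\psi$ is a zero-energy solution of the original problem. Thus

$$
\langle\psi|X|\psi\rangle_W=\ell\Delta+O(1)+O_\ell(\mu),
$$

with the $O(1)$ term independent of $\ell$. Taking $\ell$ large, then $\delta$ small, and then $\mu$ small proves the energy inequalities.

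For (11), note that $O=b^\dagger_{xy}b_{xy}$ involves at most two blocks. The operation on them can be represented by an isometry into a larger space, and this isometry acts trivially when both blocks are polarized. By the triangle inequality, the values of $\langle O\rangle^{1/2}$ before and after differ by at most $C\omega(Q_I)^{1/2}$, uniformly in $x,y$. Since $Q_I\le Q_W$ and $q(\omega)\le C\omega(Q_W)$, squaring and averaging over translations gives (11). ∎

*Proof of the Theorem.* (i) Let $U>U_c$, so that $a_e>a_o$ by (4), and take Case I. The spinless minimizer with all spins up is a competitor, so $g(\omega)\le-p$. Lemmas 3 and 4 give

$$
0\le\tilde g(\omega')+p\le-cw+C\kappa\mu^{8/5}.
$$

Hence both $w$ and $\tilde g(\omega')+p$ are at most $C\kappa\mu^{8/5}$. By Lemma 2 and (11), so are $\omega(Q_W)$ and $q(\omega')$. Lemma 3 and (6) now yield $\kappa(\omega')\le C\kappa\mu^{1/10}$. Then (11) gives

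$$
\kappa\le C\mu^{1/10}\kappa .
$$

For small $\mu$ this forces $\kappa=0$.

(ii) Let $U<U_c$, so that $a_o>a_e$, and take Case II, in which $\kappa>0$ and $\tilde g(\omega)=-p$. Lemmas 3 and 2 give

$$
c\mu^{3/2}\kappa\le Cq(\omega)\le C(w+\kappa\mu^{8/5}).
$$

So $w\ge c\mu^{3/2}\kappa$ for small $\mu$, and Lemma 4 gives $g(\omega')<-p$. A fully polarized state has $g=\tilde g\ge-p$, and therefore cannot be a minimizer. ∎

We can now read off the low-density phase diagram. Write (5) as

$$
U_c=U_0-2V+\frac{V^2}{V_0},\qquad U_0=\frac{2D^{3/2}}{t'},\qquad V_0=\frac{2}{\lambda(1+\lambda)^2}.
$$

The repulsion lowers $U_c$ precisely when $0<V<2V_0$. As $t'$ goes from 0 to $1/4$, the bound $2V_0$ decreases from $\infty$ to 1. Thus any $V>1$ lowers $U_c$ at small $t'$ and raises it near $t'=1/4$. This is the low-density form of the shift toward smaller $t'$ found in Ref. [12].

Moreover, $U_0/V_0=(1-\lambda)^3(1+\lambda)$ is always less than 1. For every $0<t'<1/4$, therefore, $U_c$ is negative in the window

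$$
|V/V_0-1|<\sqrt{1-(1-\lambda)^3(1+\lambda)}.\tag{12}
$$

In this window **the dilute trestle is a saturated ferromagnet at $U=0$**, and also for sufficiently small negative $U$. A single $n_0$ serves for all $U\ge0$, since raising $U$ lowers no energy and leaves polarized states unaffected. Even an arbitrarily weak $V$ lies in the window for $t'$ close enough to $1/4$, where $U_c\to2V(V-1)$.

For the value $t'=0.16$ used in Ref. [12], we have $\lambda=1/4$ and

$$
U_c=2.7-2V+V^2/5.12 .
$$

The window (12) is $1.6<V<8.64$. At $V=20$ the threshold has risen to about 41. This agrees qualitatively with the DMRG finding that $V=4$ helps ferromagnetism while $V=20$ destroys it for $U<8$.

The rigorous results of Refs. [8,10] involve one hole or infinite couplings. Here the couplings are finite and the filling ranges over an interval. Neither a direct exchange nor an on-site repulsion is needed. We know of no earlier result, numerical or rigorous, in which $V$ alone polarizes this chain.

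The theorem has limits. We have not estimated $n_0$, so it does not cover the filling $0.4$ of the DMRG study. It concerns the infinite chain, and does not fix the total spin of each finite chain. Where the parabola lies below the range (2), we prove ferromagnetism throughout that range, but do not locate the boundary on the attractive side.

To summarize, we have obtained the exact low-density ferromagnetic boundary of the $t$-$t'$ chain with an off-site repulsion for $0<t'<t/4$. The off-site repulsion can replace the on-site one entirely, because it removes superexchange by interference while the exchange around a triangle survives. It would be interesting to learn how far in density the ferromagnet at $U=0$ extends, and whether it also occurs on the one-dimensional triangular lattice or for $t'\ge t/4$.

---

[1] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[2] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989); A. Mielke, J. Phys. A **24**, L73 (1991); H. Tasaki, Phys. Rev. Lett. **69**, 1608 (1992).

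[3] H. Tasaki, Phys. Rev. Lett. **75**, 4678 (1995).

[4] A. Tanaka and H. Tasaki, Phys. Rev. Lett. **98**, 116402 (2007); J. Stat. Phys. **163**, 1049 (2016).

[5] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

[6] E. Müller-Hartmann, J. Low Temp. Phys. **99**, 349 (1995).

[7] P. Pieri, S. Daul, D. Baeriswyl, M. Dzierzawa, and P. Fazekas, Phys. Rev. B **54**, 9250 (1996); S. Daul and R. M. Noack, Phys. Rev. B **58**, 2635 (1998). We claim no novelty for the two-electron threshold at $V=0$.

[8] M. Kollar, R. Strack, and D. Vollhardt, Phys. Rev. B **53**, 9225 (1996).

[9] H. Katsura and T. Miyao, arXiv:2611.40300.

[10] H. Tasaki, Prog. Theor. Phys. **99**, 489 (1998); arXiv:cond-mat/9712219, Theorem 8.3.

[11] H. Ueda, A. Tanaka, and T. Idogaki, *Ferromagnetism in Hubbard models with nearest-neighbor Coulomb repulsion*, Proceedings of LT23 (2002).

[12] R. Arita, Y. Shimoi, K. Kuroki, and H. Aoki, *Flat-band ferromagnetism induced by off-site repulsions*, arXiv:cond-mat/9801242.

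[13] M. D. Girardeau and M. Olshanii, arXiv:cond-mat/0403721; M. D. Girardeau, arXiv:cond-mat/0610016.

[14] J. Agerskov, R. Reuvers, and J. P. Solovej, arXiv:2509.00536.

[15] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Proposition 5.3.19.

[16] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982); J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[17] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[18] A. Böttcher and B. Silbermann, *Introduction to Large Truncated Toeplitz Matrices* (Springer, 1999), Chap. 1.
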